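\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp genus bounds in highly twisted link complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a link with a prime, twist--reduced diagram whose shortest twist region has $h\geq 3$ crossings. We show that a closed, essential, meridionally incompressible surface in its complement has genus at least $h-1$. For a knot with $h\geq 5$, the genus is at least $3h-5$ if $h$ is odd and at least $3h-4$ if $h$ is even. These bounds are attained for every such $h$. We also find the optimal bound for surfaces with meridional boundary when $h\geq 5$.
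\end{abstract}

\maketitle

\section{Introduction}

One would like to read from a link diagram which surfaces the link complement contains. The model result is Menasco's theorem that every closed incompressible surface in a prime, non-split alternating link complement has a meridional compression \cite{Men}. If the diagram is highly twisted instead of alternating, there can be closed surfaces with no such compression, but Blair, Futer, and Tomova showed that their genus grows with the amount of twisting \cite{BFT}. This paper determines the smallest genus that occurs.

We use the terminology of \cite{BFT}. A \emph{twist region} is a maximal chain of crossings joined by bigons, and is assumed to be alternating. The \emph{height} of a diagram is the number of crossings in its shortest twist region. A diagram is \emph{prime} if no simple closed curve meeting it transversely in two points has crossings on both sides. It is \emph{twist--reduced} if, whenever a simple closed curve meets it in two crossings and nowhere else, these crossings lie in one twist region. We call a diagram \emph{admissible} if it is connected, prime, and twist--reduced, and has at least two twist regions.

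A surface with meridional boundary will be viewed as a closed surface $F\subset S^3$ punctured by the link $K$. Its Euler characteristic $\chi(F)$ is computed with the punctures removed. Both $\chi(F)$ and the number of punctures are even. We say that $F$ is \emph{$c$--incompressible} if each disk with at most one puncture, meeting $F$ exactly in its boundary, is isotopic rel boundary into $F$ through disks transverse to $K$. Spheres with at most two punctures are inessential for the links considered here.

\begin{theorem}\label{thm:closed}
Let $K$ be a link with an admissible diagram of height $h\geq 3$. Every closed, connected, essential, $c$--incompressible surface $F\subset S^3\smallsetminus K$ satisfies
$$\chi(F)\leq 4-2h.$$
If $K$ is a knot and $h\geq 5$, then
$$\chi(F)\leq \begin{cases} 12-6h & \text{if $h$ is odd,}\\ 10-6h & \text{if $h$ is even.}\end{cases}$$
\end{theorem}

The corresponding bounds in \cite[Theorem 1.1]{BFT} are $5-h$ for links and $10-2h$ for knots, both for $h\geq 6$. The inequality $\chi(F)<0$ is due to Futer and Purcell for $h\geq 6$ \cite{FP}, and to Lazarovich, Moriah, and Pinsky for $h\geq 3$ \cite{LMP}. The latter result gives the case $h=3$ of Theorem \ref{thm:closed}, and we use it in the proof.

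For punctured surfaces there is a family of exceptions. Call a punctured sphere \emph{visible} if, after an isotopy, it meets the projection sphere in one closed curve that avoids the twist regions.

\begin{theorem}\label{thm:meridional}
Let $K$ be a link with an admissible diagram of height $h\geq 3$. Let $F$ be a connected, essential, $c$--incompressible surface with $p>0$ punctures, other than a visible sphere. If $h\geq 5$ or $p\geq 4$, then
$$\chi(F)\leq 2-2h.$$
In the remaining cases, $\chi(F)\leq 4-2h$.
\end{theorem}

Here the earlier bound was again $5-h$, for $h\geq 6$ \cite[Theorem 1.2]{BFT}. For $4$--highly twisted plats, Lazarovich, Moriah, Pinsky, and Purcell showed that $c$--incompressible spheres with few punctures avoid the twist regions \cite{LMPP}.

Our bounds are optimal for every height covered by \cite{BFT}.

\begin{theorem}\label{thm:sharp}
The bound for links in Theorem \ref{thm:closed} is attained for every $h\geq 3$, and the bound for knots is attained for every $h\geq 5$. The bound $2-2h$ in Theorem \ref{thm:meridional} is attained for every $h\geq 4$.
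\end{theorem}

We do not know whether the bounds for knots, or the bound $2-2h$ for twice--punctured surfaces, hold when $h=3$ or $4$.

The proof runs as follows. In Section \ref{sec:boxes}, we cut $F$ into disks above the projection sphere, below it, and inside the twist regions. This position is Menasco's \cite{Men}, in the form used in \cite{LMP, LMPP}. The idea of redistributing Euler characteristic among the disks is also found in \cite{LMP}. Our main tool appears in Section \ref{sec:shadows}: the disks on each side of the projection sphere are dual to a tree, and every disk on one side traces a closed path in the tree of the other side. In Section \ref{sec:knots}, we use the trees to show that a closed surface in a knot complement must enter several twist regions of each sign. Section \ref{sec:euler} converts this information into Theorems \ref{thm:closed} and \ref{thm:meridional}, and Section \ref{sec:examples} constructs the extremal surfaces.

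\section{Twist boxes and separating disks}\label{sec:boxes}

Until Section \ref{sec:examples}, $K$ has an admissible diagram of height $h\geq 3$ on a sphere $P$, and $F$ is a connected, essential, $c$--incompressible surface with $p\geq 0$ punctures. By \cite[Theorem A]{LMP}, such a link is hyperbolic. In particular it is prime and non-split.

Enclose each twist region in a ball, called a \emph{box}, and arrange that $K\subset P$ outside the boxes. A box $X$ contains $n_X\geq h$ crossings. It meets $P$ in a rectangle with vertices on $K$, which has two \emph{long sides} parallel to the chain of crossings and two \emph{ends}. A vertex is \emph{low} if the strand entering there passes under at its first crossing, and \emph{high} otherwise. The two low vertices are diagonally opposite.

A \emph{region} is a component of the complement in $P$ of $K$ and the boxes. Color the regions black and white in checkerboard fashion. The \emph{side regions} of a box, those along its long sides, have one color, and the regions at its ends have the other. Because the diagram is prime and twist--reduced,
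\begin{equation}\label{eq:sides}
\text{\parbox{0.8\textwidth}{the two side regions of a box are distinct, and no two boxes have the same pair of side regions.}}
\end{equation}

Up to reflection, a box with $n$ crossings is $D^2\times[0,1]\subset\mathbb C\times\mathbb R$, with strands $(\pm\frac12e^{i\pi nt},t)$ and with $P$ given by $\operatorname{Im}z=0$. We call the helicoid $\{(ire^{i\pi nt},t): -1\leq r\leq 1\}$, or a parallel copy of it, a \emph{separating disk}. Its boundary meets each long side $n$ times and each end once.

A box is a regular neighborhood of its two strands together with an arc joining them. So, after sliding the punctures out of the boxes, we can isotope $F$ to meet each box $X$ in some number $k_X$ of parallel separating disks. We call $k_X$ the \emph{weight} of $X$, and say that $X$ is \emph{active} if $k_X>0$. Put $V=\sum_X k_X$.

The sphere $P$ cuts the exterior of the boxes into an upper ball $H^+$ and a lower ball $H^-$. Among positions of $F$ as above, transverse to $\partial H^\pm$, fix one that minimizes first $V$ and then the total number of curves in $F\cap\partial H^+$ and $F\cap \partial H^-$. The components of $F\cap H^+$ and $F\cap H^-$ are the upper and lower \emph{faces}.

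\begin{lemma}\label{lem:disks}
Every face is a disk. Either $F$ is a visible sphere, or every face meets a box.
\end{lemma}

\begin{proof}
If some face in $H^\pm$ is not a disk, then $F\cap H^\pm$ has a compressing disk $E$ in this ball. The curve $\partial E$ bounds an unpunctured disk in $F$, which is not contained in $H^\pm$. Replacing that disk by $E$ gives an isotopic surface with fewer curves and no larger $V$, a contradiction.

If a face misses the boxes, then its boundary lies in $P$ and also bounds a face on the other side. These two faces make up $F$.
\end{proof}

From now on, assume that every face meets a box. Draw a box of weight $k>0$ with its $n$ crossings in a vertical column and a low vertex at the top right. The upper half of its boundary meets $F$ in $k(n+1)$ parallel arcs, which we number $u=1,\dots,k(n+1)$ from the top. The first $k$ and the last $k$ cut off the low vertices, and are called \emph{turns}. The others join the two long sides, and are called \emph{wiggles}. (These names are from \cite{LMP}.) The arcs in the lower half are numbered $l=1,\dots,k(n+1)$ in the same way, and their turns cut off the high vertices.

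The $j$-th point of $F$ on the right side is an endpoint of the arcs $(u,l)=(j,j+k)$. On the left side we have $(u,l)=(j+k,j)$, on the top $u+l=k+1$, and on the bottom $u+l=2kn+k+1$. Thus arcs $u$ and $l$ share an endpoint exactly when $(u,l)$ lies on the boundary of the rectangle
\begin{equation}\label{eq:rect}
|u-l|\leq k,\qquad k+1\leq u+l\leq 2kn+k+1.
\end{equation}

Let $T^\pm$ be the tree dual to the curves $F\cap\partial H^\pm$ in the sphere $\partial H^\pm$, with edges of length $1$. Its edges correspond to the faces in $H^\pm$. The numbered arcs of an active box determine an edge path in each tree, the \emph{axis} of the box. The next lemma is a version of \cite[Lemma 1]{Men}; compare \cite[Section 4]{LMPP}.

\begin{lemma}\label{lem:axis}
Every axis is a geodesic. Hence a face meets each box in at most one arc.
\end{lemma}

\begin{proof}
Otherwise an axis backtracks, so two consecutive arcs belong to one face $f$, say an upper one. They have adjacent endpoints on a long side. Let $\alpha$ be the interval between these endpoints. Since the faces cut $H^+$ into balls, $\alpha$ and an arc in $f$ bound a disk $E\subset H^+$ whose interior misses $F$.

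Suppose the endpoints of $\alpha$ lie on different separating disks. Pushing $F$ across $E$ joins these disks by a band. The resulting disk cuts off a ball missing $K$ from the box, and can be pushed out. This lowers $V$.

Suppose they lie on the same separating disk $\Delta$. Then $\alpha$ and an arc in $\Delta$ bound a once--punctured disk $E'$ in the box, with interior disjoint from $F$. By $c$--incompressibility, we may replace a once--punctured disk of $F$ by $E\cup E'$. Now $E'$ and the surviving half of $\Delta$ cut off from the box a ball containing one unknotted arc of $K$. Pushing them out of the box again lowers $V$.
\end{proof}

The \emph{corners} of a face $f$ are the turns, wiggles, and punctures on its boundary. Let $\ell(f)$ be their number, and $p(f)$ the number of punctures among them. Consecutive corners are joined by \emph{edges}. Each edge lies in a region and is shared by an upper and a lower face. Counting cells gives
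\begin{equation}\label{eq:euler}
-2\chi(F)=\sum_f(\ell(f)-2)-2V.
\end{equation}
The color of the region changes at turns and punctures but not at wiggles, so
\begin{equation}\label{eq:parity}
\text{the total number of turns and punctures of a face is even.}
\end{equation}

Two corners \emph{flank} each other if they are consecutive on the boundary of a separating disk. Around such a disk we see two turns, $n-1$ wiggles, two turns, and $n-1$ wiggles. Since $n\geq 3$,
\begin{equation}\label{eq:flank}
\text{a corner is flanked by at most one turn.}
\end{equation}
Two turns that flank each other are \emph{partners}. They share a point on an end of the box, and their other endpoints lie on opposite long sides.

\section{Shadows in the dual trees}\label{sec:shadows}

We identify each face with the midpoint of the corresponding edge of $T^\pm$.

\begin{define}
Let $f$ be a face, and let $g_1,\dots,g_{\ell(f)}$ be the faces across its edges, in cyclic order. The \emph{shadow} of $f$ is the closed path in the opposite tree that joins consecutive points $g_i$ by geodesics. Each corner of $f$ contributes one of these geodesics, its \emph{segment}. The \emph{length} of a corner is the length of its segment.
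\end{define}

A puncture has length $0$. By Lemma \ref{lem:axis}, the segment of a corner in a box lies on the axis of that box, and is given by a row or column of the rectangle \eqref{eq:rect}. In a box of weight $k$, a wiggle therefore has length $2k$. A turn has odd length less than $2k$, and the lengths of partners add up to $2k$. The rectangle also gives a symmetry between upper and lower faces:
\begin{equation}\label{eq:symmetry}
\text{\parbox{0.8\textwidth}{if $g$ lies on the segment of a corner of $f$ in a box $X$, then $g$ has a corner in $X$ whose segment contains $f$; and the same holds for interiors of segments.}}
\end{equation}

Travel counterclockwise around the rectangle of an active box in $P$. Call the box \emph{positive} if the color of the adjacent region changes from black to white at the low vertices, and \emph{negative} otherwise. Turns and wiggles inherit the sign of their box. Exchanging the colors exchanges the signs.

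\begin{lemma}\label{lem:fold}
Let $e$ be an edge of a face $f$ that joins two boxes, and let $g$ be the face across $e$. At the corresponding point $g$, the shadow of $f$ goes straight if the boxes have the same sign, and reverses direction if they have opposite signs.
\end{lemma}

\begin{proof}
The two directions in the tree at $g$ correspond to the two sides of $e$ in its region. Suppose $f$ is an upper face. Each endpoint of $e$ lies on a side of a rectangle in $P$, and by \eqref{eq:rect} the segment for that box leaves $g$ toward the low vertex of this side. In a black region, this direction is counterclockwise around a positive box and clockwise around a negative one. In a white region the roles are exchanged. The counterclockwise directions at the two endpoints of $e$ point to opposite sides of $e$, and the claim follows. For a lower face, use the high vertices.
\end{proof}

A path in a tree that never reverses direction is a geodesic. This gives the following.

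\begin{corollary}\label{cor:balance}
An unpunctured face has corners of both signs. If only one corner has a given sign, then the other segments form a geodesic that retraces its segment. In particular, its length is the sum of the other lengths.
\end{corollary}

\begin{lemma}\label{lem:small}
Every face meets at least two boxes. A face with fewer than four corners is either a \emph{bigon}, with two turns of equal length and opposite signs, or a \emph{triangle}, with three wiggles or with one wiggle and two turns. No edge borders two bigons.
\end{lemma}

\begin{proof}
A closed path cannot consist of one nontrivial geodesic, so a face meets at least two boxes. If it meets exactly two, these corners have equal length, so both are turns or both are wiggles. By \eqref{eq:parity}, such a face cannot have exactly one puncture. A face consisting of two wiggles contradicts \eqref{eq:sides}. The description of triangles now follows from \eqref{eq:parity}.

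If an edge borders two bigons, then their turns at each endpoint are partners. The other edges of the bigons show that the two boxes have the same side regions, contradicting \eqref{eq:sides}.
\end{proof}

A turn is \emph{spare} if neither it nor its partner belongs to a bigon. In a triangle, the corner whose sign differs from the other two is \emph{long}, and the other two are \emph{short}. The edge between the short corners is the \emph{base}, and the face across the base \emph{backs} the triangle. A triangle is \emph{special} if both short corners are turns. Its long corner is then a wiggle.

\begin{lemma}\label{lem:triangle}
Let $f$ be a triangle with short corners in boxes $X,Y$ and long corner in $Z$. Let $g$ be the face that backs $f$.
\begin{enumerate}
\item The face $g$ has a corner in $Z$, whose segment contains $f$ in its interior.
\item Suppose $f$ is special. Then at least one of its turns is spare. At most one of $X,Y$ is joined to $Z$ by an edge of $g$, so $\ell(g)\geq 4$. If $X$ is so joined, then $k_X<k_Z$ and the corner of $g$ in $Z$ is a spare turn.
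\item Suppose $k_Y\geq k_Z$. Then the corner of $f$ in $Y$ is a turn, and $\ell(g)\geq 4$. If $f$ is not special, this turn is spare.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Corollary \ref{cor:balance}, $g$ is interior to the long segment of $f$. Apply \eqref{eq:symmetry}. In particular, $g$ is not a bigon.

(2) If neither turn were spare, both edges of $f$ other than the base would border bigons. The wiggle of $f$ would then violate \eqref{eq:flank}.

Suppose an edge $e$ of $g$ joins $X$ to $Z$. If the base meets $X$ at an end, the corners of $f$ and $g$ in $X$ are partners. The edge of $f$ from $X$ to $Z$ then lies in a side region of both boxes. The edge $e$ lies in the other side region of $X$, which by its color is also a side region of $Z$. This contradicts \eqref{eq:sides}.

So the base meets a long side of $X$, the corner of $g$ in $X$ is a wiggle, and the side regions of $X$ and $Z$ have different colors. Hence $e$ meets an end of $Z$, and the corner of $g$ in $Z$ is a turn. A turn has only one endpoint on an end, so $Y$ cannot also be joined to $Z$. The wiggle of $g$ in $X$ is flanked by a turn of $f$, so by \eqref{eq:flank} the face across $e$ is not a bigon. Thus the turn in $Z$ is spare. Its segment contains both $f$ and the face across $e$, and these are $2k_X$ apart. Therefore $2k_X<2k_Z$.

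(3) Let $\lambda_Y,\lambda_Z$ be the lengths of the corners of $f$ in $Y,Z$. Since $\lambda_Y<\lambda_Z\leq 2k_Y$, the corner in $Y$ is a turn. By (2), we may assume that $f$ is not special. It then has a wiggle in $X$ and a turn in $Z$. If the turn in $Y$ is not spare, there is a bigon across the edge from $Y$ to $Z$. The corners of this bigon have lengths $2k_Y-\lambda_Y>2k_Z-\lambda_Z$, contradicting Lemma \ref{lem:small}.

Suppose $g$ is a triangle. It has the same boxes and the same base as $f$, and it is not special, by (2). So it too has turns in $Y$ and $Z$. The turns of $f$ and $g$ in $Y$ are partners, so their edges from $Y$ to $Z$ lie in the two side regions of $Y$. By \eqref{eq:sides}, these edges must meet $Z$ at its two ends. But turns at opposite ends give a point $(u,l)$ outside \eqref{eq:rect}, contradicting (1).
\end{proof}

\section{Active boxes of a knot}\label{sec:knots}

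In this section, $K$ is a knot and $F$ is closed. Since $K$ lies on one side of $F$, all weights are even. We obtain a further restriction from Fox colorings. A connection between colorings and Menasco's surfaces was suggested by Asaeda, Przytycki, and Sikora \cite{APS}.

\begin{lemma}\label{lem:fox}
No function $\varphi\colon T^+\to\mathbb R$ is an isometric embedding on every axis.
\end{lemma}

\begin{proof}
Suppose $\varphi$ exists. The axes cover $T^+$, so we may assume that $\varphi$ takes integer values at the vertices. Each arc of $K$ outside the boxes determines a vertex of $T^+$; label the arc by the value of $\varphi$ there. At a box of weight $k$ with $n$ crossings, the low and high vertices at one end get labels $a$ and $a+d$, where $d=\pm k$. The high and low vertices at the other end get $a+nd$ and $a+(n+1)d$. These labels extend through the box as an arithmetic progression. We obtain a nonconstant integer labeling of the arcs of the diagram, in which each overstrand has the average label of its two understrands.

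Subtract a constant and divide by a common factor, so that one label is $0$ and another is odd. The understrands at each crossing have labels of equal parity. As $K$ is connected, all labels have the same parity, a contradiction.
\end{proof}

\begin{lemma}\label{lem:signs}
There are at least two positive boxes. If some positive box has the same weight as every negative box, there are at least three. The same holds with the signs exchanged.
\end{lemma}

\begin{proof}
By Corollary \ref{cor:balance}, the positive axes cover $T^+$. If there is only one, then $T^+$ is an interval, contradicting Lemma \ref{lem:fox}.

Suppose there are exactly two positive boxes $A,B$, with axes $\alpha,\beta\subset T^+$, and that $B$ and all negative boxes have weight $k$. A face $b$ on $\beta\smallsetminus\alpha$ has one positive corner, of length at most $2k$. Its negative corners are turns, for otherwise Corollary \ref{cor:balance} would force $b$ to consist of two wiggles. Thus every negative axis lies in $\alpha$, apart from its first and last $k$ edges. The negative axes also cover $T^+$, so $\beta$ stays within distance $k$ of $\alpha$. Hence the interval $J=\alpha\cap\beta$ has length at least $k(n_B-1)\geq 2k$.

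Choose $\varphi\colon T^+\to\mathbb R$ isometric on both $\alpha$ and $\beta$. Along a geodesic, $\varphi$ changes direction only at a \emph{bend}: a passage through an endpoint of $J$ between a face $a$ on $\alpha\smallsetminus J$ and a face $b$ on $\beta\smallsetminus J$. By Lemma \ref{lem:fox}, some negative axis has a bend. By \eqref{eq:rect}, any two consecutive faces on an axis lie on a common segment. So some lower face $g$ has a bend in its shadow.

Around this shadow, $\varphi$ changes direction an even number of times. By Lemma \ref{lem:fold}, the shadow itself reverses an even number of times. Thus it has at least two bends. They lie on segments from negative boxes $X$ and $Y$.

Suppose the two bends occur at the same endpoint of $J$, with adjacent faces $a$ and $b$ as above. Then $X\neq Y$, and by \eqref{eq:symmetry}, $g$ lies on the segments of $b$ for both $X$ and $Y$. The negative segments of $b$ form a geodesic, so $g$ must be the face across an edge of $b$ joining $X$ to $Y$. By Lemma \ref{lem:fold}, the segments of $g$ for $X$ and $Y$ leave $b$ in opposite directions. They cannot both contain $a$.

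So the bends occur at different endpoints of $J$, and involve faces $b,b'$ on opposite sides of $J$ in $\beta$. By \eqref{eq:symmetry}, $g$ lies on a negative segment of $b$, and hence on its positive segment. Applying \eqref{eq:symmetry} again, the segment of $g$ for the box $B$ contains $b$. Likewise it contains $b'$. Its length therefore exceeds $2k$, which is impossible.
\end{proof}

\section{Euler characteristic}\label{sec:euler}

We now spread the term $2V$ in \eqref{eq:euler} among the faces. Give \emph{mass} $0$ to punctures and to corners of bigons, mass $\frac12$ to spare turns, and mass $1$ to all other corners. Let $\mu(f)$ be the total mass of a face $f$. By Lemma \ref{lem:small}, each pair of partners has total mass $1$. Thus
\begin{equation}\label{eq:mass}
\text{the corners in a box $X$ have total mass $2k_Xn_X$.}
\end{equation}
We write $\sum'$ for a sum over all faces other than bigons.

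\begin{prop}\label{prop:equal}
Suppose all active boxes have the same weight. Then
$$-2\chi(F)\geq p+\sum_X k_X(n_X-2).$$
If equality holds, there are no spare turns and every face has two or four corners.
\end{prop}

\begin{proof}
Let $s(f)$ be the number of spare turns of $f$. Unless $f$ is a bigon, $\ell(f)=\mu(f)+p(f)+s(f)/2$. Hence \eqref{eq:euler} and \eqref{eq:mass} give
$$-4\chi(F)=2p+2\sum_Xk_X(n_X-2)+\sum\nolimits'\bigl(\ell(f)-4+s(f)/2\bigr).$$
By Lemma \ref{lem:triangle}, every triangle is special and contributes at least $-\frac12$ to the last sum. Both claims will follow if a face $g$ that backs $m\geq 1$ triangles satisfies $\ell(g)-4>m/2$.

By \eqref{eq:flank}, the bases of these triangles are pairwise non-adjacent edges of $g$. So $m\leq\ell(g)/2$, which suffices if $\ell(g)\geq 6$. Otherwise Lemma \ref{lem:triangle}(2) shows that $\ell(g)=5$, and that the corner of $g$ opposite each base lies in the box of the long corner. We must exclude $m=2$.

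Number the corners of $g$ from $1$ to $5$, so that it backs a triangle $f$ along the edge $12$ and a triangle $f'$ along the edge $34$. Since $f$ meets only three boxes, the shadow of $g$ visits $f$ exactly twice: at the edge $12$, and inside the segment of corner $4$. It goes straight both times. These visits therefore divide the shadow into two paths on opposite sides of $f$ in the tree. But $f'\neq f$ lies on both paths, since it is visited at the edge $34$ and inside the segment of corner $1$. This is a contradiction.
\end{proof}

For the remaining estimates, fix a box $A$ of maximal weight $k$, and choose the coloring so that $A$ is positive. By \eqref{eq:euler} and \eqref{eq:mass},
\begin{equation}\label{eq:area}
-2\chi(F)\geq\sum\nolimits'\bigl(\ell(f)-2-\mu(f)/h\bigr).
\end{equation}

\begin{lemma}\label{lem:onebox}
We have $-\chi(F)\geq k(h-3)+\frac p2\left(1+\frac1h\right)$.
\end{lemma}

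\begin{proof}
The term of $f$ in \eqref{eq:area} is at least $(1-3/h)+(\ell(f)-3)(1-1/h)+p(f)/h$. Lemma \ref{lem:small} gives $\ell(f)-3\geq p(f)/2$. There are at least $2kh$ terms, by \eqref{eq:mass} and Lemma \ref{lem:axis}, and $\sum' p(f)=2p$.
\end{proof}

\begin{prop}\label{prop:several}
Let $S$ be a set of active boxes of one of the following kinds:
\begin{enumerate}
\item[(a)] $A$ and one other positive box;
\item[(b)] $A$ and a negative box of weight $k$;
\item[(c)] three positive boxes, where $F$ is closed and each of the three has weight at least that of every negative box.
\end{enumerate}
Let $W$ be the total weight of $S$, and let $\eta=\min\{h-3,\frac34(h-2)\}$. Then $-\chi(F)>\eta W$.
\end{prop}

\begin{proof}
Call a corner in a box of $S$ an \emph{$S$--corner}, and let $\mu_S(f)$ be the mass of the $S$--corners of $f$. Put $x=1/h$ and $\rho=\eta/h$. For a face other than a bigon, define
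$$\sigma(f)=\ell(f)-2-x\mu(f)-\rho\mu_S(f).$$
By \eqref{eq:mass} and \eqref{eq:area}, it suffices to show that $\sum'\sigma(f)>0$. We have $\rho=\frac34-\frac32x$ for $x\leq\frac16$, and $\rho=1-3x$ for $\frac16\leq x\leq\frac13$. Checking these two ranges gives the following bounds.
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccccccc}
\ell & 3&3&3&4&4&4&\geq5&\geq5\\
\mu\leq & 3&\frac52&\frac52&4&\frac72&3&\ell&\ell\\
\mu_S\leq & 1&\frac32&2&2&\frac32&1&2&3\\ \hline
\sigma & \geq0&\geq-\frac16&>-\frac12&\geq\frac13&\geq\frac23&\geq1&\geq1&\geq\frac13
\end{array}$$

First we claim that $\sigma(g)\geq\frac13$ whenever $\ell(g)\geq 4$. This is immediate unless we are in case (c) and $g$ is a quadrilateral with three $S$--corners. By Corollary \ref{cor:balance}, these three are shorter than the fourth corner, which is negative, so they are turns. If one of them is not spare, it is joined to the negative corner by an edge bordering a bigon. By \eqref{eq:flank}, there is at most one such edge. So $\mu_S(g)\leq2$, proving the claim.

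Call a triangle \emph{crowded} if it has two $S$--corners. Only crowded triangles can have $\sigma<0$. In each of (a)--(c), a crowded triangle has a short $S$--corner whose box has weight at least that of the long corner's box. By Lemma \ref{lem:triangle}(3), this corner is a turn, and the triangle is backed by a face with at least four corners. We show that for every face $g$ with $\ell(g)\geq4$,
\begin{equation}\label{eq:pay}
\sigma(g)+\sum_{f\text{ crowded, backed by }g}\sigma(f)>0.
\end{equation}

\smallskip
\emph{Cases (a) and (c).} The $S$--corners of a crowded triangle $f$ are its short corners. One of them is spare by Lemma \ref{lem:triangle}, so $\sigma(f)\geq-\frac16$. In case (a), at most one edge of $g$ joins two $S$--corners. In case (c), crowded triangles are special, so their bases are non-adjacent in $g$ by \eqref{eq:flank}. Either way, $g$ backs at most one crowded triangle, and \eqref{eq:pay} holds.

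\smallskip
\emph{Case (b).} A crowded triangle $f$ has one long and one short $S$--corner. By Lemma \ref{lem:triangle}, $\sigma(f)>-\frac12$ if $f$ is special, and $\sigma(f)\geq-\frac16$ if it is not. By \eqref{eq:flank}, $g$ backs at most two crowded triangles, and if there are two, their long corners lie in different boxes. This proves \eqref{eq:pay} when $\ell(g)\geq5$.

Suppose $\ell(g)=4$, and let $j$ be the number of spare $S$--corners of $g$. Then $\sigma(g)\geq(1+j)/3$. By Lemma \ref{lem:triangle}(2), at most $j$ of the crowded triangles backed by $g$ are special. So \eqref{eq:pay} can fail only if $j=0$ and $g$ backs two non-special crowded triangles, each with $\sigma<0$.

Let $f$ be either of these triangles. It has a spare short turn in a box $Y\in S$, a long turn in $Z\in S$, and a wiggle in a box $X\notin S$. The corner of $g$ in $Y$ is a wiggle, since otherwise it would be the partner of a spare turn. As $\sigma(f)<0$, the turn in $Z$ is not spare, so its partner lies in a bigon. This bigon lies across the edge from $Z$ to $X$, because the turn in $Y$ is spare. That edge therefore joins an end of $Z$ to a long side of $X$, so the side regions of $X$ and $Z$ have different colors. Moreover, the corner of $g$ in $X$ is a wiggle, by \eqref{eq:flank}. Applying this to both triangles shows that all four corners of $g$ are wiggles. But then the side regions of all four boxes have the same color, a contradiction.

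\smallskip
It remains to see that some face has at least four corners. Suppose not. By Lemma \ref{lem:triangle}(3), a triangle that meets $A$ has its long corner there. By Lemma \ref{lem:triangle}(1), all its neighbors meet $A$. The same is true of a bigon that meets $A$. Since $F$ is connected, every face meets $A$. A wiggle in another box of $S$ then lies in a crowded triangle, which is backed by a face with at least four corners. This contradiction completes the proof.
\end{proof}

\begin{lemma}\label{lem:alone}
Suppose $k=2$, and every active box other than $A$ is negative of weight $1$. Then $-\chi(F)\geq2h-4$, and the inequality is strict if $p>0$.
\end{lemma}

\begin{proof}
Let $w(f)$ be the number of wiggles of $f$, and put $\nu(f)=\ell(f)-4+w(f)+p(f)$. There are $4V$ turns in all, so \eqref{eq:euler} gives $-4\chi(F)=\sum_f\nu(f)$.

A bigon has $\nu=-2$ and contains a turn in $A$. As $A$ has four pairs of partners, there are at most four bigons. Every other face has $\nu\geq0$, with $\nu>0$ if it is punctured. A wiggle in $A$ has length $4$, so it cannot form a triangle with two turns of length $1$. By \eqref{eq:parity}, each of the $4(n_A-1)$ faces with a wiggle in $A$ therefore has $\nu\geq2$, with $\nu>2$ if it is punctured. Summing gives $-4\chi(F)\geq8(n_A-1)-8$, strictly if $p>0$.
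\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Consider first the bound for links. For $h=3$ it follows from the hyperbolicity of $K$, so let $h\geq4$. Since $\chi(F)$ is even, it suffices to show that $-\chi(F)>2h-6$.

Suppose all active weights are equal. Some face is not a bigon, so by Lemma \ref{lem:triangle}(3) some face has at least four corners. Hence $V\geq4$, and Proposition \ref{prop:equal} gives $-\chi(F)\geq 2h-4$. If the weights are not all equal, then $k\geq2$. For $k\geq3$, use Lemma \ref{lem:onebox}. For $k=2$, either Lemma \ref{lem:alone} applies, or Proposition \ref{prop:several} gives $-\chi(F)>3\eta\geq2h-6$.

Now let $K$ be a knot and $h\geq5$, so that all weights are even. We must show that $-\chi(F)\geq6h-12$, with strict inequality when $h$ is even.

Suppose the active weights are not all equal, so $k\geq4$. We find a set $S$ as in Proposition \ref{prop:several} with $W\geq8$. If $k\geq6$, take $A$ and a second positive box, which exists by Lemma \ref{lem:signs}. If $k=4$ and there is a second box of weight $4$, take $A$ and that box. Otherwise all active boxes except $A$ have weight $2$. Then Lemma \ref{lem:signs} provides two positive boxes besides $A$, and we use case (c). Thus $-\chi(F)>8\eta$. For $h\geq6$, we have $8\eta=6h-12$. For $h=5$, we get $-\chi(F)>16$, and hence $-\chi(F)\geq18$.

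Suppose the active weights are all equal. By Lemma \ref{lem:signs}, there are at least six active boxes, so Proposition \ref{prop:equal} gives $-\chi(F)\geq6h-12$. Assume, for a contradiction, that equality holds and $h$ is even. Then there are exactly six active boxes, each with weight $2$ and $h$ crossings. All faces are bigons or quadrilaterals, and there are no spare turns.

Exactly $24$ of the $48$ turns lie in quadrilaterals, so by \eqref{eq:parity} at most $12$ quadrilaterals contain a turn. Each active box has $4(h-1)>12$ wiggles, so it meets a face consisting of four wiggles. The four boxes of such a face have side regions of one color, and any two sets of four active boxes intersect. So all side regions of active boxes have the same color, say black.

An edge in a white region then joins two ends. Since no turn is spare, it borders a bigon, and so it joins boxes of opposite signs. Each end of an active box meets two edges. Hence every white region is adjacent to equally many ends of positive and negative boxes. Call a crossing active if it lies in an active box. As $h$ is even, every complementary region of the diagram, including those inside the boxes, meets active crossings an even number of times. We can therefore label the edges of the diagram by $\mathbb Z/2$, so that labels alternate around each active crossing and are constant around every other crossing. Opposite edges at any crossing get the same label. So the labeling is constant along the knot $K$, a contradiction.
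\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:meridional}]
Since $\chi(F)$ is even, the bound $\chi(F)\leq2-2h$ is equivalent to $-\chi(F)>2h-4$.

Suppose $k=1$. If $V\geq4$, Proposition \ref{prop:equal} gives this inequality. Otherwise $V$ is $2$ or $3$. No face consists of wiggles alone, by Lemma \ref{lem:small} and Corollary \ref{cor:balance}. By \eqref{eq:parity}, each face has at least two corners that are turns or punctures. There are at least $2(h+1)$ faces, so $4V+2p\geq4(h+1)$. Proposition \ref{prop:equal} now gives
$$-2\chi(F)\geq 2(h+1)-2V+V(h-2).$$
The right side is $4h-6$ or $5h-10$, and both exceed $4h-8$.

Suppose $k\geq2$. Lemma \ref{lem:onebox} gives $-\chi(F)>2h-6+p/2$. This proves the theorem unless $p=2$ and $h\geq5$. In that case, if $k\geq3$, the same lemma gives $-\chi(F)>3h-8>2h-4$. If $k=2$, either Lemma \ref{lem:alone} applies, or Proposition \ref{prop:several} gives $-\chi(F)>3\eta\geq2h-4$.
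\end{proof}

\section{Extremal surfaces}\label{sec:examples}

All our examples are assembled from one surface in a tangle, which lifts to fibers in the double branched cover. Surfaces of this type go back to Oertel's work on Montesinos links \cite{Oer}, and the first example below is one of his. See also Ozawa's study of surfaces in algebraic tangles \cite{Oz}.

Let $\Delta\subset\mathbb C$ be a large disk centered at $0$, and let $\theta(z)=\arg\frac{z-1}{z+1}$. Modify $\theta$ slightly near $\partial\Delta$ so that it vanishes on $\partial\Delta$, keeping $\theta(\bar z)=-\theta(z)$. Fix an integer $n$ with $|n|\geq3$. In $\Delta\times[0,1]$, the points with $|z\pm1|=\varepsilon$ and $\theta(z)\equiv\pi nt\pmod\pi$ form four strands. They make two vertical twist regions of opposite handedness, with $|n|$ crossings each. Above and below this cylinder, extend the two outer strands vertically, and join the two inner strands by a \emph{cap} in the projection plane $\operatorname{Im}z=0$. Call the resulting tangle $Q_n$.

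The closure of the set $\theta(z)\equiv\frac\pi2+\pi nt\pmod\pi$ is a surface that misses the strands, and meets the levels $t=0,1$ in the unit circle. Attach to each of these two circles a dome enclosing the adjacent cap. We obtain a connected surface $\Sigma_n$ in the complement of $Q_n$. It has $|n|$ boundary circles, all of the form $\partial\Delta\times\{t\}$, and
$$\chi(\Sigma_n)=2-|n|.$$

Let $\Pi$ be $\Delta$ with small disks about $\pm1$ removed. The double branched cover of $Q_n$ is the union of $\Pi\times(\mathbb R/2\mathbb Z)$, on which the covering involution is $(z,t)\mapsto(\bar z,-t)$, with two solid tori covering the twist boxes. It is Seifert fibered over a disk with two exceptional fibers of order $|n|$. The function $\theta-\pi nt\in\mathbb R/2\pi\mathbb Z$ extends over the solid tori to a fibration over the circle, and the preimage of $\Sigma_n$ consists of the fibers over $\pm\pi/2$. So this preimage is incompressible and $\partial$--incompressible.

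We use two standard facts. First, if a closed $3$--manifold is cut along incompressible tori, and a closed surface meets the pieces in incompressible, $\partial$--incompressible surfaces other than disks, then the surface is incompressible. Second, a surface in $(S^3,K)$, with $K$ prime and non-split, is $c$--incompressible if its preimage in the double branched cover is incompressible. This holds because a disk with at most one puncture is covered by disks.

\begin{lemma}\label{lem:surgery}
Let $G$ be a closed orientable incompressible surface in a closed orientable $3$--manifold, with all components of genus at least $2$. Let $c$ be a knot disjoint from $G$, with meridian $\mathfrak m$ and a longitude $\mathfrak l$. Then $G$ stays incompressible after surgery along $\mathfrak m+j\mathfrak l$ for all but finitely many $j$.
\end{lemma}

\begin{proof}
Cut along $G$, and let $N$ be the exterior of $c$ in the component containing it. Write $\partial N=T\cup G'$, where $T$ is the torus around $c$. Suppose infinitely many of the given fillings compress $G'$.

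By Wu's theorem \cite[Theorem 1]{Wu}, any two slopes that compress $G'$ have distance at most $1$, unless an incompressible annulus joins $G'$ to $T$. So there is such an annulus, with some slope $r$ on $T$. By \cite[Theorem 2.4.3]{CGLS}, $G'$ then stays incompressible for every slope at distance greater than $1$ from $r$. This forces $r=\mathfrak l$. Twisting along the annulus now identifies each of the given fillings with the filling along $\mathfrak m$, in which $G'$ is incompressible. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\emph{Links.} The double of $Q_h$ is a pretzel link with four twist regions, two with $h$ crossings of each handedness. Its diagram is admissible. The double of $\Sigma_h$ is a closed surface with $\chi=4-2h$, and it is $c$--incompressible by the two facts above.

\smallskip
\emph{Meridional surfaces.} Stack $Q_h$ on top of two horizontal twist regions with $h$ crossings each, and close up the stack as for a braid. The diagram is admissible, of height $h$. The tangle complementary to $Q_h$ contains a horizontal twice--punctured disk between its two twist regions. This disk lifts to an essential annulus in a Seifert fibered space over a disk with two exceptional fibers. Attach $h$ parallel copies of it to $\Sigma_h$. The result is a $c$--incompressible sphere $F$ with $2h$ punctures, so $\chi(F)=2-2h$.

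The curve of a visible incompressible sphere enters each region at most once. Otherwise an arc in that region joining two of its visits would extend vertically to a compressing disk. Our diagram has six regions, so $F$ is not visible when $h\geq4$.

\smallskip
\emph{Knots.} Let $h\geq5$, and let $n$ be the odd member of $\{h,h+1\}$. Stack $Q_h$, $Q_{-n}$, $Q_h$, leaving gaps crossed by the two outer strands, and close up the stack. This gives a link $K_0$ in the first solid torus of
$$S^3=(\Delta\times S^1)\cup(\partial\Delta\times D^2).$$
The boundary circles of $\Sigma_h,\Sigma_{-n},\Sigma_h$ mark three groups of $h$, $n$, and $h$ points on $\partial D^2$. Let $\Gamma\subset D^2$ be a disjoint union of arcs and one tripod, with these points as endpoints. The tripod has a foot in each group, $(n-1)/2$ arcs join the middle group to each of the other groups, and $h-(n+1)/2$ arcs join those two groups to each other.

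Let $Y$ be the union of the three surfaces with $\partial\Delta\times\Gamma$, and let $F$ be the boundary of a regular neighborhood of $Y$. Then
$$\chi(F)=2\chi(Y)=2(6-2h-n),$$
which equals $12-6h$ for odd $h$ and $10-6h$ for even $h$. The exterior of the three tangle balls is doubly branched covered by the product of a pair of pants with a circle. In that piece, $F$ lifts to vertical annuli joining distinct boundary tori. Hence the preimage $\widetilde F$ of $F$ is incompressible.

Next we change $K_0$ into a knot. Let $\gamma_1,\gamma_2$ be the vertical arcs in $\{z=0\}$ that join the two caps of $Q_{-n}$ to the facing caps of its neighbors. Each $\gamma_i$ meets $Y$ twice, once in each of two domes. These intersections can be removed as follows.

Consider the interface with $Q_h$ below and $Q_{-n}$ above, and work in the half-plane $\operatorname{Re}z=0$, $\operatorname{Im}z\geq0$. Starting from $\gamma_i$, the trace of $Y$ runs along each dome to $z=\sqrt{-1}$. It then follows a level curve out to the nearest boundary circle, at $t=1-\frac1{2h}$ in $Q_h$ and at $t=\frac1{2n}$ in $Q_{-n}$. These two circles are joined by the annulus over an outermost arc of $\Gamma$. The resulting arc in $Y$ and a subarc of $\gamma_i$ bound a disk, which misses $K_0$ and has interior disjoint from $Y$. Push $Y$ across this disk. At the other interface, do the same with $\operatorname{Im}z\leq0$.

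Now $F$ misses both arcs. In a neighborhood of $\gamma_i$, twist the two caps together to make a horizontal twist region with $m_i$ crossings. In the double branched cover, this is surgery on the preimage of $\gamma_i$ along a slope $\mathfrak m+m_i\mathfrak l$. Applying Lemma \ref{lem:surgery} twice, choose odd numbers $m_1,m_2\geq h$ for which $\widetilde F$ stays incompressible. Let $K$ be the resulting link.

One checkerboard graph of $K$ is the wheel with four spokes, with each edge replaced by a family of parallel edges. The rim edges have multiplicity $h$, and the spokes have multiplicities $n,n,m_1,m_2$. The wheel is simple and $3$--connected, so the diagram is admissible, of height $h$. A link is a knot exactly when its checkerboard graph has an odd number of spanning trees. Modulo $2$, we may count spanning trees of the wheel that use only edges of odd multiplicity. There are $45$ of these when $h$ is odd, and one when $h$ is even. So $K$ is a knot.

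Every component of $F$ is essential and $c$--incompressible, and so satisfies the bound for knots in Theorem \ref{thm:closed}. Since $\chi(F)$ equals that bound, $F$ is connected and attains it.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APS} M.~M. Asaeda, J.~H. Przytycki, and A.~S. Sikora, \emph{Kauffman--Harary conjecture holds for Montesinos knots}, arXiv:math/0305415.

\bibitem{BFT} R.~Blair, D.~Futer, and M.~Tomova, \emph{Essential surfaces in highly twisted link complements}, Algebr. Geom. Topol. \textbf{15} (2015), 1501--1523.

\bibitem{CGLS} M.~Culler, C.~McA. Gordon, J.~Luecke, and P.~B. Shalen, \emph{Dehn surgery on knots}, Ann. of Math. (2) \textbf{125} (1987), 237--300.

\bibitem{FP} D.~Futer and J.~S. Purcell, \emph{Links with no exceptional surgeries}, Comment. Math. Helv. \textbf{82} (2007), 629--664.

\bibitem{LMP} N.~Lazarovich, Y.~Moriah, and T.~Pinsky, \emph{Highly twisted diagrams}, Algebr. Geom. Topol. \textbf{25} (2025), 207--243.

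\bibitem{LMPP} N.~Lazarovich, Y.~Moriah, T.~Pinsky, and J.~S. Purcell, \emph{Rigidity of highly twisted plat diagrams}, arXiv:2508.07303.

\bibitem{Men} W.~Menasco, \emph{Closed incompressible surfaces in alternating knot and link complements}, Topology \textbf{23} (1984), 37--44.

\bibitem{Oer} U.~Oertel, \emph{Closed incompressible surfaces in complements of star links}, Pacific J. Math. \textbf{111} (1984), 209--230.

\bibitem{Oz} M.~Ozawa, \emph{Rational structure on algebraic tangles and closed incompressible surfaces in the complements of algebraically alternating knots and links}, arXiv:0803.1302.

\bibitem{Wu} Y.-Q. Wu, \emph{Incompressibility of surfaces in surgered $3$--manifolds}, Topology \textbf{31} (1992), 271--279.

\end{thebibliography}

\end{document}
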